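\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newtheorem{Number}[thm]{\!\!}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{numba}{\begin{Number}\rm}{\end{Number}}
\newcommand{\Punkt}{\nopagebreak\hspace*{\fill}$\Box$}
\newenvironment{proof}{{\noindent\bf Proof.}}{\Punkt\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\wb}{\overline}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\bf\Large Zeros of derivatives, inverse functions\\[1mm]
and Hayman's conjecture\\[2.5mm]
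over ultrametric fields}\vspace{4mm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For each prime $p$, we construct a transcendental meromorphic function
on $\C_p$ whose derivative has no zeros. This disproves a conjecture in
$p$-adic value distribution theory. The poles are found with an inverse
function theorem in the Banach space $\ell^\infty(\N,\Q_p)$. We also
determine the least possible growth of a counterexample. The estimate
used for this enables us to prove the remaining case of the $p$-adic
Hayman conjecture: if $f$ is transcendental, then $ff'$ takes each
non-zero value infinitely often.
\end{abstract}

\section*{Introduction}
The values taken by derivatives of meromorphic functions have been
studied both in complex and in ultrametric analysis. For a transcendental
meromorphic function $f$ on $\C$, Hayman \cite{Hay} showed that $f^kf'$
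takes each non-zero value infinitely often if $k\geq 3$, and he
conjectured this for all $k\geq 1$ (see \cite{Ha2}). Mues \cite{Mue}
settled the case $k=2$. The case $k=1$ is due to Clunie \cite{Clu} for
entire functions, and to Bergweiler--Eremenko \cite{BaE} and
Chen--Fang \cite{ChF} in general.\\[3mm]
Now let $\K$ be a complete, algebraically closed ultrametric field of
characteristic~$0$, for example $\K=\C_p$. The following two statements
have been conjectured for every transcendental meromorphic function $f$
on $\K$ (see \cite{BBE}, \cite{EaO} and the monograph \cite{Esc}):
\begin{itemize}
\item[(D)] \emph{The derivative $f'$ takes each value $c\in\K$ infinitely
often.}
\item[(H)] \emph{For each $k\geq 1$, the function $f^kf'$ takes each value
$c\in\K^\times$ infinitely often} (the ``$p$-adic Hayman conjecture'').
\end{itemize}
Note that (D), applied to $f^{k+1}$, would imply (H).
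Conjecture (D) is known in residue characteristic~$0$.
Boussaf, Escassut and Ojeda \cite{BEO} proved it for functions with
finitely many multiple poles. B\'{e}zivin, Boussaf and Escassut \cite{BBE}
extended this to functions for which the number $n^*(r,f)$ of multiple
poles in the disc $|z|\leq r$, counted with multiplicity, is $O(r^d)$ for
some~$d$. Conjecture (H) was proved by Ojeda \cite{Oje} for $k\geq 3$ and
by Escassut and Ojeda \cite{EaO} for $k=2$. As far as we know, the case
$k=1$ was available only under additional hypotheses such as those just
listed.\\[3mm]
In this article, we show that (D) is false in every positive residue
characteristic, and that (H) is true nevertheless.

Our counterexample is based on an idea from Gl\"{o}ckner's work \cite{Glo}
on implicit functions over valued fields. There, inverse functions are
obtained as fixed points of a uniform family of contractions. As a
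consequence, a small Lipschitz perturbation of the identity on an
ultrametric Banach space, of any dimension, maps balls \emph{onto} balls.
We apply this to a map which sends the sequence of zeros of an entire
function $q$ to the quotients of consecutive residues of $1/q$. Since
$\N$ is dense in $\Z_p$, we can then move all zeros at once in such a way
that every residue becomes a positive integer. Thus $1/q$ becomes the
logarithmic derivative of an entire function.\\[3mm]
In residue characteristic $p>0$, we normalize the absolute value by
$|p|=1/p$. We measure growth by
\[
\gamma(f)\;:=\;\limsup_{r\to\infty}\,
\frac{\log(1+n^*(r,f))}{\log r\cdot\log\log r}\,.
\]
The functions treated in \cite{BBE} satisfy $\gamma(f)=0$.
Our first result is Theorem~\ref{thmex}.\\[3mm]
{\bf Theorem (on Zero-Free Derivatives).}
\emph{If $\K$ has residue characteristic $p>0$, then there exist
transcendental entire functions $h$ and $q$ with coefficients in $\Q_p$
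such that $h=qh'$. Hence neither $f:=1/h$ nor $f'=-1/(qh)$ has a zero
in~$\K$. One can achieve that $\gamma(f)=e$, Euler's number.}\\[3mm]
The value $e$ cannot be lowered (Theorem~\ref{thmgrowth}).\\[3mm]
{\bf Theorem (on the Critical Growth).}
\emph{If $f$ is a transcendental meromorphic function on $\K$ with
$\gamma(f)<e$, then $f'$ takes each value infinitely often.}\\[3mm]
This rests on an inequality which bounds the number of \emph{distinct}
poles of a function by the number of zeros of its derivative, up to a
logarithmic error (Proposition~\ref{propkey}). The counterexample shows
that such an error term is unavoidable. The inequality is still strong
enough to replace (D) in a proof of (H), and this part of the paper needs
no inverse functions. Writing $Z$ for the counting function of zeros and
$T$ for the Nevanlinna characteristic, we obtain
(Theorem~\ref{thmhay}):\\[3mm]
{\bf Ultrametric Hayman Theorem.}
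\emph{Let $f$ be a transcendental meromorphic function on $\K$, let
$k\geq 1$ and $c\in\K^\times$. Then
\[
\limsup_{r\to\infty}\,\frac{Z(r,f^kf'-c)}{T(r,f)}\;\geq\;\frac{1}{11}\,.
\]
In particular, $f^kf'$ takes the value $c$ infinitely often.}\\[3mm]
The status of the two conjectures is therefore as follows:
\begin{center}
\begin{tabular}{||c|c|c|c||}\hline\hline
residue characteristic & growth & (D) & (H)\\ \hline\hline
$0$ & arbitrary & true & true\\ \hline
$p>0$ & $\gamma(f)<e$ & true & true\\ \hline
$p>0$ & $\gamma(f)\geq e$ & can fail & true\\ \hline\hline
\end{tabular}
\end{center}
{\bf Applications.} We mention two immediate consequences.
\begin{itemize}
\item
Entire functions which are divisible by their derivative were studied
in~\cite{BBE}. The function $h$ shows that they can be transcendental.
All critical points of $h$ are zeros of~$h$, so that $0$ is its only
critical value.
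\item
If $f$ is transcendental, $c\in\K^\times$ and $m\geq 3$, then $f'+cf^m$
has infinitely many zeros which are not zeros of~$f$. Indeed,
$f'+cf^m=(c-g^{m-2}g')/g^m$ with $g:=1/f$, and $g$ has neither a zero nor
a pole at a point where $g^{m-2}g'=c$. This is the form of the problem
considered in \cite{Oje}; the new case is $m=3$.
\end{itemize}
{\bf Structure of the article.}
Section~\ref{secprel} fixes notation and lists the facts we use, including
the inverse function theorem. The counterexample is constructed in
Section~\ref{secex}. In Section~\ref{secpoles}, we compare the poles of a
function with the zeros of its derivative and find the critical growth.
Section~\ref{sechay} contains the proof of~(H).

\section{Preliminaries and basic facts}\label{secprel}
Throughout, $\N=\{1,2,\ldots\}$, and $\K$ is an algebraically closed field
of characteristic~$0$ which is complete with respect to a non-trivial
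ultrametric absolute value. If the residue characteristic is $p>0$, we
assume $|p|=1/p$, so that $\Q_p\subseteq\K$. This only amounts to
replacing $|.|$ by a power. In every residue characteristic, we then have
\begin{equation}\label{integers}
|s|\;\geq\;1/s\qquad\mbox{for all $s\in\N$.}
\end{equation}

\subsection*{Meromorphic functions and counting functions}
An \emph{entire} function is a power series which converges on all
of~$\K$, and a \emph{meromorphic} function is a quotient of entire
functions. It is \emph{transcendental} if it is not rational. For an
entire function $g=\sum c_iz^i$ and $r>0$, put $|g|(r):=\max_i|c_i|r^i$.
This extends to an ultrametric absolute value on the field of meromorphic
functions.

\begin{defn}
Let $g\not=0$ be meromorphic and $r\geq1$. We write $n(r,g)$ for the
number of poles of $g$ in the disc $|z|\leq r$, counted with multiplicity,
and $\wb{n}(r,g)$ for the number of distinct poles. As before, $n^*(r,g)$
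counts the poles of order $\geq2$, with multiplicity. Put
\[
N(r,g):=\int_1^r n(t,g)\,\frac{dt}{t}\,,\qquad
\wb{N}(r,g):=\int_1^r \wb{n}(t,g)\,\frac{dt}{t}\,,
\]
$Z(r,g):=N(r,1/g)$ and $T(r,g):=\max\{Z(r,g),N(r,g)\}$.
\end{defn}
For $1\leq r<R$, it is clear that
\begin{equation}\label{nN}
n(r,g)\log(R/r)\leq N(R,g)\quad\mbox{and}\quad
\wb{n}(r,g)\log(R/r)\leq\wb{N}(R,g)\,.
\end{equation}

\begin{numba}\label{facts}
We use the following standard facts about a meromorphic function $g\not=0$
(see \cite{Esc}, \cite{HaY} or \cite[Chapter~6]{Rob}).
\begin{itemize}
\item[(a)] $|g|(r)$ is continuous in~$r$, and $|g'|(r)\leq|g|(r)/r$.
\item[(b)] Jensen's formula holds: for $r\geq1$,
\[
\log|g|(r)\;=\;Z(r,g)-N(r,g)+\log|g|(1)\,.
\]
Hence $Z(r,g)\leq N(r,g)+O(1)$ if $|g|(r)$ is bounded for $r\geq1$.
\item[(c)] If $g$ has only finitely many zeros and poles, then $g$ is
rational. Hence $T(r,g)/\log r\to\infty$ if $g$ is transcendental.
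\item[(d)] If $g$ has no poles in an annulus $r<|z|<R$, then it has a
Laurent expansion $\sum_{i\in\Z}c_iz^i$ there, and
$|g|(\rho)=\max_i|c_i|\rho^i$ for $r<\rho<R$. The largest index for which
the maximum is attained is $n(\rho,1/g)-n(\rho,g)$.
\end{itemize}
\end{numba}

\begin{la}\label{manypoles}
If $f$ is transcendental and $f'$ has only finitely many zeros, then $f$
has infinitely many poles.
\end{la}
\begin{proof}
Otherwise $f'$ is rational, by \ref{facts}\,(c). Subtracting from $f$ its
principal parts, we obtain an entire function with rational derivative.
This is a polynomial, whence $f$ is rational.
\end{proof}

\subsection*{Two elementary lemmas}
The first lemma is a form of Borel's growth lemma.
\begin{la}\label{borel}
Let $\phi\colon[0,\infty[\,\to[0,\infty[$ be non-decreasing, and
$\phi(x)\geq3$. Then there exist $\xi\in[x,x+1]$ and $j\in\N$ such that
\[
\phi(x)-1\leq j\leq\phi(\xi)\qquad\mbox{and}\qquad
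\phi(\xi+2j^{-2})\leq j+1\,.
\]
\end{la}
\begin{proof}
Start with $(\xi,j):=(x,\lfloor\phi(x)\rfloor)$. As long as
$\phi(\xi+2j^{-2})>j+1$, replace $(\xi,j)$ by $(\xi+2j^{-2},j+1)$. The
inequality $j\leq\phi(\xi)$ is preserved, and $\xi\leq x+1$ because
$\sum_{j\geq3}2j^{-2}<1$. Thus $j\leq\phi(x+1)$ at all stages, and the
process stops.
\end{proof}

\begin{la}\label{powers}
If $j\in\N$ and $u,w\in1+p^2\Z_p$, then
$u^j-w^j\in j(u-w)(1+p\Z_p)$.
\end{la}
\begin{proof}
Write $u=w(1+\eta)$ with $\eta\in p^2\Z_p$. Then
\[
u^j-w^j\;=\;j(u-w)\,w^{j-1}\sum_{i=1}^j\frac1i\binom{j-1}{i-1}\eta^{i-1}.
\]
Since $|i|\geq p^{-(i-1)}$, the summands with $i\geq2$ lie in $p\Z_p$.
\end{proof}

\subsection*{The ultrametric inverse function theorem}
We write $\Lip(\Gamma)$ for the least Lipschitz constant of a
map~$\Gamma$. The next result is the case $A=\id$ of
\cite[Theorem~5.8 and Corollary~5.9]{Glo}.

\begin{thm}\label{ift}
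Let $E$ be an ultrametric Banach space over an ultrametric field, $r>0$
and $\Omega:=\{x\in E\colon\|x\|<r\}$. If $\Gamma\colon\Omega\to E$
satisfies $\Gamma(0)=0$ and $\Lip(\Gamma-\id)<1$, then $\Gamma$ maps
$\Omega$ isometrically onto~$\Omega$.\Punkt
\end{thm}
Here $\Gamma^{-1}(y)$ is the fixed point of the contraction
$x\mapsto x-\Gamma(x)+y$ of~$\Omega$, in which $y$ serves as a parameter.

\section{A function whose derivative has no zeros}\label{secex}
In this section, $\K$ has residue characteristic $p>0$. Our goal is:

\begin{thm}[Zero-Free Derivatives]\label{thmex}
There exist $a_1,a_2,\ldots\in\Q_p$ with $1=|a_1|<|a_2|<\cdots\to\infty$
and $m_1,m_2,\ldots\in\N$ such that the entire functions
\[
q(z)=z\prod_{j=1}^\infty\Big(1-\frac{z}{a_j}\Big)\qquad\mbox{and}\qquad
h(z)=z\prod_{j=1}^\infty\Big(1-\frac{z}{a_j}\Big)^{m_j}
\]
satisfy $h=qh'$. Hence $f:=1/h$ is a transcendental meromorphic function
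such that neither $f$ nor $f'$ has a zero in~$\K$. Moreover, one can
achieve that $\gamma(f)=e$.
\end{thm}

\noindent
{\bf Strategy of the proof.}
We have $h'/h=1/z+\sum_jm_j/(z-a_j)$. So we need that the residue of $1/q$
at $a_j$ equals $m_j$, for every~$j$. If the $|a_j|$ grow fast, then the
quotient of the residues at $a_{j+1}$ and $a_j$ is close to
$-(a_j/a_{j+1})^j$. After a normalization, the map from the quotients of
zeros to the quotients of residues is therefore close to the identity, and
Theorem~\ref{ift} allows us to prescribe all of the latter. One scalar
factor remains. It is fixed by the condition that the residues sum
to~$0$.

\subsection*{The residues of a lacunary product}
Fix integers $d_j\geq j+2$ for $j\in\N$, and put
$v_j:=\sum_{i<j}i\,d_i$. Let $E:=\ell^\infty(\N,\Q_p)$ with the supremum
norm, and
\[
\Omega\;:=\;\{x\in E\colon\|x\|<1/p\}\;=\;(p^2\Z_p)^\N\,.
\]

\begin{defn}
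For $x=(x_j)_{j\in\N}\in\Omega$, we define
\[
t_j:=p^{d_j}(1+x_j)\,,\qquad a_0:=0\,,\qquad a_1:=1\,,\qquad
a_{j+1}:=a_j/t_j\quad(j\in\N)\,.
\]
Let $q_x(z):=z\prod_{j\geq1}(1-z/a_j)$, and let
$\rho_j(x):=1/q_x'(a_j)$ be the residue of $1/q_x$ at~$a_j$. Thus
$\rho_0(x)=1$. For $j\in\N$, we also put
\[
P_j(x)\;:=\;\prod_{1\leq i<j}\Big(1-\frac{a_i}{a_j}\Big)
\prod_{i>j}\Big(1-\frac{a_j}{a_i}\Big)\,.
\]
\end{defn}

\begin{la}\label{residues}
For $j\in\N$ and $x\in\Omega$, the following holds:
\begin{itemize}
\item[\rm(a)] $P_j(x)\in1+p^{j+1}\Z_p$, and $\Lip(P_j)\leq p^{-j-1}$.
\item[\rm(b)]
$\rho_j(x)=(-1)^j\,t_1t_2^2\cdots t_{j-1}^{j-1}/P_j(x)$. In particular,
$|\rho_j(x)|=p^{-v_j}$.
\item[\rm(c)] $\sum_{i=0}^\infty\rho_i(x)=0$, and for all
$z\in\K\setminus\{a_0,a_1,\ldots\}$ we have
\[
\frac{1}{q_x(z)}\;=\;\sum_{i=0}^\infty\frac{\rho_i(x)}{z-a_i}\,.
\]
\end{itemize}
\end{la}
\begin{proof}
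(a) The Lipschitz constant of a convergent product of $\Z_p$-valued maps
is at most the supremum of the Lipschitz constants of its factors. Each
factor of $P_j$ has the form $1-\tau$, where $\tau$ is a product of
consecutive $t_l$ which includes $t_{j-1}$ or $t_j$. Hence $\tau$ is a
product of factors $1+x_l$ and of a constant in $p^{j+1}\Z_p$. Both
assertions follow.

(b) We have
\[
q_x'(a_j)\;=\;-\prod_{i\geq1,\,i\not=j}\Big(1-\frac{a_j}{a_i}\Big)
\;=\;(-1)^jP_j(x)\prod_{1\leq i<j}\frac{a_j}{a_i}\,,
\]
and $a_i/a_j=t_i\cdots t_{j-1}$ for $1\leq i<j$.

(c) For $L\in\N$, the polynomial $q_{x,L}:=z\prod_{l=1}^L(1-z/a_l)$ has
simple zeros and degree $\geq2$. Hence
\begin{equation}\label{finitepf}
\frac{1}{q_{x,L}(z)}=\sum_{i=0}^L\frac{\rho_{i,L}}{z-a_i}
\qquad\mbox{and}\qquad\sum_{i=0}^L\rho_{i,L}=0\,,
\end{equation}
where $\rho_{i,L}=\rho_i(x)\prod_{l>L}(1-a_i/a_l)$. Now
$|\rho_{i,L}-\rho_i(x)|\leq|\rho_i(x)|\,|a_i/a_{L+1}|$ for $i\leq L$.
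Since $\rho_i(x)\to0$, the maximum of these numbers over $i\leq L$ tends
to~$0$ as $L\to\infty$. As also $\inf_i|z-a_i|>0$, we can pass to the
limit in (\ref{finitepf}).
\end{proof}

\subsection*{Prescribing the quotients of the residues}
For $j\in\N$, let $\sigma_j(x):=\rho_{j+1}(x)/\rho_j(x)$. We shall use
that
\begin{equation}\label{jsmall}
p^{-j-1}\;\leq\;p^{-2}|j|\,,
\end{equation}
which holds because $|j|\geq p^{-(j-1)}$.

\begin{prop}\label{prescribe}
Let $\lambda_j\in\sigma_j(0)\,(1+jp^2\Z_p)$ be given for each $j\in\N$.
Then there is a unique $x\in\Omega$ such that $\sigma_j(x)=\lambda_j$ for
all $j\in\N$.
\end{prop}
\begin{proof}
By Lemma~\ref{residues}\,(b), $\sigma_j=-t_j^jP_j/P_{j+1}$. Thus
\[
\frac{\sigma_j(x)}{\sigma_j(0)}=(1+x_j)^jQ_j(x)\,,\qquad\mbox{where}\quad
Q_j(x):=\frac{P_j(x)P_{j+1}(0)}{P_{j+1}(x)P_j(0)}\,.
\]
Inversion is an isometry of $\Z_p^\times$. So Lemma~\ref{residues}\,(a)
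and (\ref{jsmall}) show that $Q_j$ takes its values in $1+p\Z_p$ and that
$\Lip(Q_j)\leq p^{-2}|j|$. Define
\[
\Gamma_j(x)\;:=\;\frac1j\Big(\frac{\sigma_j(x)}{\sigma_j(0)}-1\Big)\,.
\]
Then $\Gamma_j(0)=0$. For $x,y\in\Omega$, we have
\[
\Gamma_j(x)-\Gamma_j(y)=\frac{(1+x_j)^j-(1+y_j)^j}{j}\,Q_j(x)
+(1+y_j)^j\,\frac{Q_j(x)-Q_j(y)}{j}\,.
\]
The first summand lies in $(x_j-y_j)(1+p\Z_p)$, by Lemma~\ref{powers}. The
second has absolute value at most $p^{-2}\|x-y\|$. Hence
\[
|\Gamma_j(x)-\Gamma_j(y)-(x_j-y_j)|\;\leq\;p^{-1}\|x-y\|
\qquad\mbox{for all $j\in\N$.}
\]
Therefore $\Gamma:=(\Gamma_j)_{j\in\N}$ maps $\Omega$ into~$E$, and
$\Lip(\Gamma-\id)\leq1/p$. By Theorem~\ref{ift}, $\Gamma$ is a bijection
of $\Omega$ onto itself. The desired $x$ is the preimage of
$\big(j^{-1}(\lambda_j/\sigma_j(0)-1)\big)_{j\in\N}\in\Omega$.
\end{proof}

\subsection*{Integral residues}
{\bf Proof of Theorem~\ref{thmex}.}
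Let $s_j:=\sum_{i=0}^j\rho_i(0)\in\Z_p$ and $w_j:=v_{j+1}+j+2$ for
$j\geq0$. Then $s_0=1$, and $s_j\to0$ by Lemma~\ref{residues}\,(c).
Starting with $M_0:=1$, choose integers $M_j$ such that
\begin{equation}\label{chooseM}
M_j\equiv s_j\pmod{p^{w_j}}\qquad\mbox{and}\qquad
M_{j-1}<M_j\leq M_{j-1}+p^{w_j}\,.
\end{equation}
Put $m_j:=M_j-M_{j-1}\in\N$. Since $M_j\to0$ in $\Z_p$, we have
\begin{equation}\label{summ}
\sum_{j=1}^\infty m_j\;=\;-1\qquad\mbox{in $\Z_p$.}
\end{equation}
Furthermore, $m_j\equiv\rho_j(0)$ modulo $p^{w_{j-1}}=p^{v_j+j+1}$, while
$|\rho_j(0)|=p^{-v_j}$. Thus $m_j\in\rho_j(0)(1+p^{j+1}\Z_p)$. Using
(\ref{jsmall}), we get
\[
m_{j+1}/m_j\;\in\;\sigma_j(0)\,(1+p^{j+1}\Z_p)\;\subseteq\;
\sigma_j(0)\,(1+jp^2\Z_p)\,.
\]
Proposition~\ref{prescribe} provides $x\in\Omega$ with
$\sigma_j(x)=m_{j+1}/m_j$ for all $j\in\N$. Hence there is
$\lambda\in\Q_p$ such that $\rho_j(x)=\lambda m_j$ for all $j\in\N$. By
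Lemma~\ref{residues}\,(c), we have $\sum_{j\geq1}\rho_j(x)=-1$. Comparison
with (\ref{summ}) gives $\lambda=1$.

Let $a_j$ and $q:=q_x$ belong to this~$x$. Since
$|(1-z/a_j)^{m_j}-1|(r)\leq r/|a_j|$ for $r\leq|a_j|$, the product
defining $h$ converges with respect to each $|.|(r)$. By
\ref{facts}\,(a), the derivatives of the partial products converge as
well. So Lemma~\ref{residues}\,(c) yields
\[
\frac{h'(z)}{h(z)}\;=\;\frac1z+\sum_{j=1}^\infty\frac{m_j}{z-a_j}
\;=\;\frac{1}{q(z)}
\]
away from the points $a_j$. Thus $h=qh'$. The function $f=1/h$ has
infinitely many poles. Both $f$ and $f'=-1/(qh)$ are reciprocals of entire
functions, and hence have no zeros.

To control the growth, take $d_j:=\lceil e^{j+1}\rceil$. The numbers
\[
L_j\;:=\;\log|a_j|\;=\;(d_1+\cdots+d_{j-1})\log p
\]
then satisfy $L_{j+1}/L_j\to e$ and $(\log L_j)/j\to1$. Since the $w_j$
are strictly increasing, (\ref{chooseM}) gives $M_j\leq2p^{w_j}$. Moreover
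$v_{j+1}\log p\leq jL_{j+1}$. For large $j$ and $|a_j|\leq r<|a_{j+1}|$,
we have $n^*(r,f)\leq n(r,f)=M_j$, and therefore
\[
\frac{\log(1+n^*(r,f))}{\log r\cdot\log\log r}\;\leq\;
\frac{jL_{j+1}+O(j)}{L_j\log L_j}\;\longrightarrow\;e\,.
\]
Thus $\gamma(f)\leq e$. Equality follows from Theorem~\ref{thmgrowth},
whose proof does not use the present section.\Punkt

\section{Poles of a function and zeros of its derivative}\label{secpoles}
The function just constructed has very few distinct poles, and these have
very high orders. We now show that this is forced, and deduce the lower
bound for $\gamma(f)$. The residue characteristic is arbitrary again.

\subsection*{The basic inequality}
Estimates of a function by its derivative on a larger circle also underlie
the results of \cite{BBE}. We apply such an estimate to Laurent series on
annuli without poles. The outcome may be compared with Yamanoi's solution
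of the Gol'dberg conjecture \cite{Yam}, where the distinct poles of a
complex meromorphic function are bounded by the zeros of its
\emph{second} derivative.

\begin{prop}\label{propkey}
Let $g$ be a non-constant meromorphic function on~$\K$, and $1\leq r<R$.
Then
\[
\wb{N}(r,g)\;\leq\;Z(R,g')+\log R+\log\big(1+n(R,g)\big)
+\log^+\frac{1}{\log(R/r)}\,.
\]
\end{prop}
\begin{proof}
The absolute values of the poles cut $]r,R[$ into at most $1+n(R,g)$
intervals. Hence there are $r\leq r_1<R_1\leq R$ such that $g$ has no
poles in the annulus $r_1<|z|<R_1$ and
\begin{equation}\label{width}
\log(R_1/r_1)\;\geq\;\frac{\log(R/r)}{1+n(R,g)}\,.
\end{equation}
Write $g=\sum_{i\in\Z}c_iz^i$ on this annulus. Fix $\rho\in\;]r_1,R_1[$
and put $\kappa:=\log|g'|(1)$. By \ref{facts}\,(a), we have
$|g-c_0|(1)\geq|g'|(1)$. So Jensen's formula gives
\begin{equation}\label{lower}
\log|g-c_0|(\rho)\;\geq\;\kappa-N(\rho,g)\,.
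\end{equation}
Since $N(t,g')=N(t,g)+\wb{N}(t,g)$, it also gives
\begin{equation}\label{upper}
\log|g'|(t)\;\leq\;\kappa+Z(R,g')-N(\rho,g)-\wb{N}(r,g)
\qquad\mbox{for $t\in[\rho,R]$.}
\end{equation}
Let $s$ be the largest non-zero index with $|c_s|\rho^s=|g-c_0|(\rho)$.
Termwise differentiation shows that
\begin{equation}\label{coeff}
|s|\,|c_s|\,t^s\;\leq\;t\,|g'|(t)\qquad\mbox{for $t\in[\rho,R_1]$,}
\end{equation}
where the case $t=R_1$ follows by continuity.

If $s<0$, then $-s\leq n(R,g)$, by \ref{facts}\,(d) applied to $g-c_0$.
From (\ref{integers}) and (\ref{coeff}) with $t=\rho$, we obtain
\[
|g-c_0|(\rho)\;\leq\;n(R,g)\,\rho\,|g'|(\rho)\,.
\]
If $s>0$, we take $t=R_1$ instead. Since $se^{-sw}\leq1/w$ for $w>0$, we
obtain
\[
|g-c_0|(\rho)\;\leq\;s\,(\rho/R_1)^sR_1\,|g'|(R_1)\;\leq\;
\frac{R_1\,|g'|(R_1)}{\log(R_1/\rho)}\,.
\]
In both cases, (\ref{lower}) and (\ref{upper}) now imply that
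\[
\wb{N}(r,g)\;\leq\;Z(R,g')+\log R
+\log\max\Big\{1+n(R,g),\,\frac{1}{\log(R_1/\rho)}\Big\}\,.
\]
It remains to let $\rho\to r_1$ and to use (\ref{width}).
\end{proof}

\begin{rem}
In residue characteristic~$0$, we have $|s|=1$ in (\ref{coeff}) and can
always take $t=\rho$. Then $\wb{N}(r,g)\leq Z(R,g')+\log R$. Together with
Lemma~\ref{manypoles}, applied to $g=f-cz$, this recovers the known fact
that (D) holds for such fields. In residue characteristic $p$, the
stronger inequality fails for the function from Theorem~\ref{thmex}.
\end{rem}

\subsection*{The critical growth}
The function $n(r,f)$ is constant between consecutive poles, whereas
$\wb{N}(r,f)$ keeps growing. Proposition~\ref{propkey} therefore limits
both the number of distinct poles and the gaps between them. Balancing the
two restrictions produces the constant~$e$.

\begin{thm}[Critical Growth]\label{thmgrowth}
Let $f$ be a transcendental meromorphic function on~$\K$. If $f'$ takes
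some value $c\in\K$ only finitely often, then $\gamma(f)\geq e$.
\end{thm}
\begin{proof}
After replacing $f$ by $f-cz$, we may assume that $c=0$. Thus
$Z(R,f')=O(\log R)$, and $f$ has infinitely many poles by
Lemma~\ref{manypoles}. We may also assume that $\gamma(f)<\infty$. Given
$\beta>\gamma(f)$, we show that $\beta\geq e$. Abbreviate
$\phi(x):=\wb{N}(e^x,f)$.\vspace{2mm}

\noindent
\emph{Step 1: Simple poles can be ignored.}
For large $x$, choose $\xi$ and $j$ as in Lemma~\ref{borel}. Put $r:=e^\xi$
and $R:=e^{\xi+j^{-2}}\leq e^{x+2}$. Then $\wb{n}(R,f)\leq j^2(j+1)$, by
(\ref{nN}). Since $n\leq n^*+\wb{n}$, Proposition~\ref{propkey} gives
\[
j\;\leq\;\phi(\xi)\;\leq\;O(x\log x)+O(\log j)\,.
\]
Hence $j=O(x\log x)$, and so
\begin{equation}\label{phismall}
\phi(x)\;=\;O(x\log x)\,.
\end{equation}
Consequently $\wb{n}(e^x,f)\leq\phi(x+1)=O(x\log x)$, which entails that
\begin{equation}\label{allpoles}
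\log\big(1+n(e^x,f)\big)\;\leq\;\beta\,x\log x
\qquad\mbox{for all large $x$.}
\end{equation}

\noindent
\emph{Step 2: An inequality for consecutive poles.}
List the numbers $\log|a|$, for the distinct poles $a$ with $|a|>e$, as
$x_1\leq x_2\leq\cdots\to\infty$. Put $y_j:=\log x_j>0$. Then
\begin{equation}\label{philarge}
\phi(x)\;\geq\;\sum_{i=1}^j(x-x_i)\qquad
\mbox{for all $x\geq0$ and $j\in\N$.}
\end{equation}
We apply Proposition~\ref{propkey} with $\log r=x_{j+1}-2$ and
$\log R=x_{j+1}-1$. No pole $a$ satisfies $x_j<\log|a|<x_{j+1}$, whence
$n(R,f)\leq n(e^{x_j},f)$. By (\ref{allpoles}) and (\ref{philarge}), there
is a constant $C$ such that
\begin{equation}\label{gaps}
\sum_{i=1}^j(x_{j+1}-2-x_i)\;\leq\;\beta\,x_jy_j+Cx_{j+1}
\qquad\mbox{for all large $j$.}
\end{equation}
Also, (\ref{phismall}) and (\ref{philarge}) give
$jx_j\leq\phi(2x_j)=O(x_jy_j)$. Therefore
$\ell:=\limsup_{j\to\infty}y_j/j\in\;]0,\infty]$.\vspace{2mm}

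\noindent
\emph{Step 3: Choice of indices.}
Let $\ve>0$. We claim that there are $\mu_0>0$ and infinitely many $j$ for
which some $\mu=\mu(j)\geq\mu_0$ satisfies
\begin{equation}\label{records}
y_j\leq(1+\ve)\mu j\qquad\mbox{and}\qquad
y_{j+1}-y_i\geq\mu\,(j+1-i)\quad\mbox{for all $i\leq j$.}
\end{equation}
If $\ell<\infty$, fix $\mu$ with $\mu<\ell<(1+\ve)\mu$. The first
condition then holds for all large~$j$. The sequence $(y_i-\mu i)_{i\in\N}$
is not bounded above, so infinitely many of its terms exceed all earlier
ones. The second condition holds whenever $j+1$ is the index of such a
term. If $\ell=\infty$, then there are infinitely many $j$ for which
$\mu:=y_{j+1}/(j+1)$ is at least $1$ and at least $y_i/i$ for all
$i\leq j$. Again, (\ref{records}) follows.\vspace{2mm}

\noindent
\emph{Step 4: Conclusion.}
For $j$ as in (\ref{records}), we have
$\sum_{i\leq j}x_i\leq x_{j+1}/(e^{\mu_0}-1)$ and $x_j\leq e^{-\mu}x_{j+1}$.
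Dividing (\ref{gaps}) by $jx_{j+1}$, we obtain
\[
1-\frac{2}{x_{j+1}}-\frac{1}{j\,(e^{\mu_0}-1)}-\frac{C}{j}
\;\leq\;\beta(1+\ve)\,\mu e^{-\mu}\;\leq\;\frac{\beta(1+\ve)}{e}\,.
\]
Letting $j\to\infty$ and then $\ve\to0$, we find that $\beta\geq e$.
\end{proof}

\section{Hayman's conjecture}\label{sechay}
This section is devoted to the proof of (H), in the following quantitative
form. We make no claim that the constant is optimal.

\begin{thm}[Ultrametric Hayman Theorem]\label{thmhay}
Let $f$ be a transcendental meromorphic function on~$\K$, let $k\in\N$ and
$c\in\K^\times$. Then
\[
\limsup_{r\to\infty}\,\frac{Z(r,f^kf'-c)}{T(r,f)}\;\geq\;\frac1{11}\,.
\]
In particular, $f^kf'-c$ has infinitely many zeros.
\end{thm}

\noindent
{\bf Strategy of the proof.}
The function $f^kf'-c$ has a meromorphic primitive. If it has few zeros,
then $f$ has few distinct poles, by Proposition~\ref{propkey}. We show
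that these two small quantities together bound $T(r,f)$. For $k=1$, this
requires an auxiliary function which has few poles but vanishes at all
simple zeros of~$f$. The use of such auxiliary functions is a classical
technique in complex value distribution (cf.\ \cite{Mue}).

\subsection*{Bounding the characteristic}
After multiplying $f$ by a constant, we may assume that $c=1$. Let
\[
\Phi:=f^kf'-1\,,\qquad u:=\Phi'/\Phi\qquad\mbox{and}\qquad X(r):=N(r,u)\,.
\]
Here $\Phi$ is not constant, as otherwise $f^{k+1}$ would be a polynomial
and $f$ rational. Thus $u\not=0$. The poles of $u$ are simple; they are
the poles of $f$ and the zeros of~$\Phi$. Since $|u|(r)\leq1/r$, we have
\begin{equation}\label{Xbounds}
X(r)\leq\wb{N}(r,f)+Z(r,\Phi)\qquad\mbox{and}\qquad
Z(r,u)\leq X(r)+O(1)\,.
\end{equation}
At a zero of $f$ of order~$m$, the function $\Phi$ has the value $-1$.
As $\Phi'=(f^{k+1})''/(k+1)$, it follows that
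\begin{equation}\label{orderu}
\mbox{$u$ has order exactly $(k+1)m-2$ at such a zero.}
\end{equation}
We let $Z_1(r,f)$ be the part of $Z(r,f)$ which comes from simple zeros.

\begin{la}\label{simplezeros}
If $k=1$ and $f$ has a pole, then $Z_1(r,f)\leq4X(r)+O(1)$.
\end{la}
\begin{proof}
Let $S$ be the set of zeros and poles of~$u$. It contains the poles
of~$f$. By (\ref{orderu}), it contains all multiple zeros of $f$ and none
of the simple zeros. Define
\[
A:=\frac{\Phi''}{3\Phi'}=\frac13\Big(u+\frac{u'}{u}\Big)\,,\qquad
B:=\frac{f''-Af'}{f}\,,\qquad D:=A-u\,.
\]
The poles of $A$ and $D$ are simple and lie in~$S$. We have
$\Phi'=(f')^2+ff''$ and $\Phi''=3f'f''+ff'''$. Hence $A=f''/f'$ at every
simple zero of~$f$, so that $B$ has no pole there. Thus the poles of $B$
lie in~$S$ as well, and they have order at most~$2$.

Substituting $f''=Af'+Bf$ into the equation $\Phi'=u\Phi$, we get
\begin{equation}\label{quadr}
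(f')^2+Dff'+Bf^2\;=\;-u\,.
\end{equation}
We differentiate (\ref{quadr}) and substitute once more. This gives
\[
(2A+D)(f')^2+(4B+D'+AD)ff'+(B'+BD)f^2\;=\;-u'\,.
\]
Now subtract $u'/u$ times (\ref{quadr}), and note that
$u'/u=3A-u=2A+D$. After division by~$f$, what remains is
\begin{equation}\label{UV}
Uf'+Vf=0\,,\quad\mbox{where}\quad
U:=4B+D'-D(A+D)\,,\quad V:=B'-2AB\,.
\end{equation}

\emph{The function $U$ is not identically zero.}
Let $z_0$ be a pole of~$f$, of order~$m$, and put $\zeta:=z-z_0$. Since
$\Phi'$ has a pole of order $2m+2$ at~$z_0$, the leading terms are
\[
A=-\frac{2m+2}{3\zeta}+\cdots\,,\qquad
B=\frac{m(m+1)}{3\zeta^2}+\cdots\,,
\]
\[
V=\frac{m(m+1)(4m-2)}{9\zeta^3}+\cdots\,.
\]
Hence $V\not=0$, and so $U\not=0$ by (\ref{UV}).

Both $U$ and $V$ have their poles in~$S$. By (\ref{UV}), $U$ therefore
vanishes at each simple zero of~$f$. The poles of $U$ have order at
most~$2$, and $|U|(r)$ is bounded for $r\geq1$ by \ref{facts}\,(a). Using
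\ref{facts}\,(b) and (\ref{Xbounds}), we conclude that
\begin{eqnarray*}
Z_1(r,f)&\leq&Z(r,U)\;\leq\;N(r,U)+O(1)\\
&\leq&2N(r,u)+2Z(r,u)+O(1)\;\leq\;4X(r)+O(1)\,,
\end{eqnarray*}
as asserted.
\end{proof}

\begin{prop}\label{Tbound}
If $f$ has a pole, then
\[
T(r,f)\;\leq\;\frac{11}{2}\big(\wb{N}(r,f)+Z(r,\Phi)\big)+O(1)\,.
\]
\end{prop}
\begin{proof}
We have $(k+1)m-2\geq m$ unless $k=m=1$. So (\ref{orderu}) shows that
$Z(r,f)\leq Z(r,u)$ if $k\geq2$, and $Z(r,f)\leq Z(r,u)+Z_1(r,f)$ if
$k=1$. In either case, (\ref{Xbounds}) and Lemma~\ref{simplezeros} give
\begin{equation}\label{Zbound}
Z(r,f)\;\leq\;5X(r)+O(1)\,.
\end{equation}
Dividing the equation $\Phi'=u\Phi$ by $f^{k+1}$, we get
\[
\frac{u}{f^{k+1}}\;=\;u\,\frac{f'}{f}-k\Big(\frac{f'}{f}\Big)^2
-\frac{f''}{f}\,.
\]
Hence $|u|(r)\leq|f|(r)^{k+1}$ for $r\geq1$, by \ref{facts}\,(a). Jensen's
formula turns this into
\[
(k+1)\big(N(r,f)-Z(r,f)\big)\;\leq\;N(r,u)-Z(r,u)+O(1)\;\leq\;X(r)+O(1)\,.
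\]
Thus $T(r,f)\leq Z(r,f)+\frac12X(r)+O(1)$. The assertion now follows from
(\ref{Zbound}) and (\ref{Xbounds}).
\end{proof}

\subsection*{Conclusion of the proof}
{\bf Proof of Theorem~\ref{thmhay}.}
Suppose first that $f$ is entire. Then $\Phi$ is a non-constant entire
function, whence $|\Phi|(r)\to\infty$ and $|\Phi|(r)=|f^kf'|(r)$ for
large~$r$. By Jensen's formula,
\[
Z(r,\Phi)\;=\;kZ(r,f)+Z(r,f')+O(1)\;\geq\;T(r,f)+O(1)\,,
\]
which is more than we need.

Now suppose that $f$ has a pole. For large~$x$, apply Lemma~\ref{borel} to
$\phi(x):=T(e^x,f)$, and put $r:=e^\xi$ and $R:=e^{\xi+j^{-2}}$. Then $j$
and $R$ tend to $\infty$ with~$x$. By the lemma and (\ref{nN}),
\[
j\leq T(r,f)\leq T(R,f)\leq j+1\qquad\mbox{and}\qquad
n(R,f)\leq j^2(j+1)\,.
\]
In particular $\log R=o(j)$, by \ref{facts}\,(c). The function
$g:=f^{k+1}/(k+1)-z$ satisfies $g'=\Phi$, $\wb{N}(r,g)=\wb{N}(r,f)$ and
$n(R,g)=(k+1)\,n(R,f)$. So Proposition~\ref{propkey} yields
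\[
\wb{N}(r,f)\;\leq\;Z(R,\Phi)+\log R+O(\log j)\;=\;Z(R,\Phi)+o(j)\,.
\]
Inserting this into Proposition~\ref{Tbound}, we obtain
\[
j\;\leq\;T(r,f)\;\leq\;11\,Z(R,\Phi)+o(j)\,.
\]
Since $T(R,f)\leq j+1$, the asserted inequality follows.

Finally, if $\Phi$ had only finitely many zeros, then
$Z(r,\Phi)=O(\log r)=o(T(r,f))$, contrary to what we have just
shown.\Punkt

\end{document}
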